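\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Circular symmetry of finite energy steady Euler flows]{Circular symmetry of steady 2D Euler flows with finite energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Euler equations; circular flows; stagnation set; local symmetry.}
\subjclass[2020]{35B06; 35Q31; 76B03.}

\begin{abstract}
We prove that a steady solution of the planar Euler equations with finite energy is a circular flow as soon as its stagnation set has at most one bounded component. The velocity is only required to be continuous and locally in $H^1$. This extends a theorem of Ruiz on compactly supported flows, and answers a question of De Regibus, Esposito and Ruiz, who needed an additional hypothesis on the vorticity at infinity.

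We also treat arbitrary stagnation sets. A compactly supported flow, or a finite energy flow with bounded or square integrable vorticity, is circular in a component of $\{u\neq0\}$ if and only if all closed streamlines in that component turn in the same direction. The proof relies on a momentum inequality for the running minimum of the stream function along parallel lines, and on a maximum principle for the pressure.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the steady Euler equations in the plane,
\begin{equation}\label{euler}
u\cdot\nabla u=-\nabla p,\qquad \dv u=0 .
\end{equation}
By a \emph{solution} we mean a field $u\in C(\R^2,\R^2)\cap H^1_{\loc}$ that satisfies \eqref{euler} almost everywhere for some $p\in H^1_{\loc}$. Classical solutions and locally Lipschitz weak solutions are of this kind. We write $u=\nabla^\perp\phi$, where $\phi$ is the stream function, and we denote by $\omega=\Delta\phi$ the vorticity and by $S=\{u=0\}$ the stagnation set.

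Every smooth radial function $\phi$ gives a solution. Adding radial functions whose gradients have disjoint supports, one obtains \emph{locally circular} flows, which are circular in each component of $\{u\ne0\}$. There are other localized solutions. Finite energy examples come from the sign-changing bound states of \cite{MPW}. Compactly supported ones were built in \cite{GPS,EFRS} with Lipschitz velocity, in \cite{EFR} with $C^k$ velocity, and recently in \cite{EF} with $C^\infty$ velocity. It is therefore natural to ask what separates these flows from the circular ones.

Following the work of Hamel and Nadirashvili \cite{HN23}, Ruiz \cite[Theorem A]{Ruiz} proved that a compactly supported $C^1$ solution is circular if $\{u\neq0\}$ is an annular domain with $C^0$ boundary in which $u$ is $C^2$. Wang and Zhan \cite{WZ} obtained related results in smooth bounded domains, with one or no interior stagnation point; see \cite{CFZ,ASV} for exterior domains. Compactly supported $C^2$ flows whose stream function solves a single autonomous semilinear equation are locally circular \cite[Appendix]{EFR}. Flows with integrable vorticity of one sign are treated in \cite{GPSY,FWXZ}, but these have infinite energy unless they vanish.

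The result closest to ours is due to De Regibus, Esposito and Ruiz \cite{DER}. They consider $C^1$ solutions with $u\in L^2(\R^2)$ and $S$ connected, and suggest that all of them should be circular. They prove it under the extra assumption that $\omega$ has no local extrema outside some ball. They also observe that the theorem of \cite{Ruiz} holds for $C^1$ flows when $\{u\ne 0\}$ is a bounded simply connected $C^0$ domain minus a connected set. Our first theorem contains these statements and needs no assumption on the vorticity.

\begin{thmx}\label{A}
Let $u\in L^2(\R^2)$ be a nonzero solution of \eqref{euler} whose stagnation set has at most one bounded connected component. Then there are $q\in\R^2$, $0\le R_1<R_2\le+\infty$ and a function $V$ such that $\{u\neq0\}=A(q;R_1,R_2)$ and
\[
u(x)=V(|x-q|)\,(x-q)^\perp .
\]
\end{thmx}

The rigidity results above restrict the stagnation set, or else assume a semilinear equation or a sign for $\omega$. Our second theorem shows that what matters is the sense of rotation. A \emph{closed streamline} is a $C^1$ Jordan curve in $\{u\ne0\}$ on which $\phi$ is constant. The fluid runs along it either clockwise or counterclockwise, and we call this its \emph{orientation}. A \emph{hole} of a domain $\Omega$ is a bounded component of $\R^2\setminus\Omega$; it may be a single point.

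\begin{thmx}\label{B}
Let $u$ be a solution of \eqref{euler} and let $\Omega$ be a connected component of $\{u\neq0\}$ with $u\in L^2(\Omega)$. Assume at least one of the following:
\begin{enumerate}
\item[(B1)] $\Omega$ has finitely many holes;
\item[(B2)] $\sup_{z\in\R^2}\int_{\Omega\cap B(z,1)}\omega^2<+\infty$.
\end{enumerate}
Then these assertions are equivalent:
\begin{enumerate}
\item[(i)] all closed streamlines in $\Omega$ have the same orientation;
\item[(ii)] $\Omega$ has at most one hole;
\item[(iii)] $\Omega=A(q;R_1,R_2)$ with $0\le R_1<R_2\le+\infty$, and $u(x)=V(|x-q|)(x-q)^\perp$ in $\Omega$ for some function $V$.
\end{enumerate}
\end{thmx}

Condition (B2) holds if $\omega\in L^r(\Omega)$ for some $r\in[2,+\infty]$. Both (B2) and $u\in L^2(\Omega)$ are automatic if $\Omega$ is bounded. Hence \emph{a compactly supported solution is locally circular if and only if no component of $\{u\neq0\}$ contains two closed streamlines of opposite orientations}. Here nothing is assumed about $S$, and the vorticity need not be a function of $\phi$.

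With the regularity used in \cite{Ruiz} we can allow a second hole.

\begin{thmx}\label{C}
Let $u\in C^1(\R^2)$ be a nonzero compactly supported solution of \eqref{euler}, and let $\Omega=\{u\neq0\}$. Assume that:
\begin{enumerate}
\item[(C1)] $\Omega$ is connected and has finitely many holes;
\item[(C2)] $u\in C^2(\Omega)$.
\end{enumerate}
If $u$ is not a circular flow, then it has two closed streamlines of opposite orientations, one enclosing the other, and $\Omega$ has at least three holes.
\end{thmx}

Let us describe the proof of the main implication, (i)$\Rightarrow$(iii). The arguments of \cite{Ruiz,WZ,DER} first derive an equation $-\Delta\phi=f(\phi)$ and then apply Brock's continuous Steiner symmetrization \cite{Brock}. In the whole plane this requires $f(\phi)$ and related functions to be integrable, which is the reason for the extra assumption in \cite{DER}. We keep from Brock the idea of pairing the endpoints of the intervals cut by a superlevel set on a line, but we do not rearrange $\phi$. Write $x=(s,y)$, fix $a\in\R$, and consider for $s \ge a$ the running minimum
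\[
m(s,y)=\min_{a\le\sigma\le s}\phi(\sigma,y).
\]
Under (i), the Bernoulli function $H=p+\frac12|u|^2$ takes the same value at both ends of each interval on which $m<\phi$. For this reason $m$ satisfies the balance of horizontal momentum up to an explicit defect. We obtain in this way an inequality on each vertical line. After integration in $a$ it becomes
\[
\int |\nabla\phi(x^*)-\mathcal R\nabla\phi(x)|^2\,dx\le0 ,
\]
where $x$ and $x^*$ are paired endpoints and $\mathcal R(v_1,v_2)=(-v_1,v_2)$. This is local symmetry in the sense of \cite{Brock}, and it forces the streamlines to be circles.

Apart from finite energy, the only information needed at infinity is a lower bound for $H$ on large streamlines. Under (B1) we get it from the maximum principle for the pressure. The equation behind that principle is conjugate to the one for the angle of the flow used in \cite{HN19}; see also \cite{GLXX} for pressure estimates for $H^1_{\loc}$ solutions. As in \cite{DER}, working with $H$ instead of $\omega$ lowers the required regularity. The values of $H$ are followed along separate components of the level sets also in \cite{FWXZ}.

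Section 2 reduces the problem to the case in which $\{u\ne0\}$ is connected. Section 3 studies the Bernoulli function, and Section 4 contains the inequality for the running minimum. Theorems \ref{A} and \ref{B} are proved in Section 5, and Theorem \ref{C} in Section 6. We close with some comments in Section 7.

\medskip

{\bf Notation:} $B(z,r)$ is the open disk, $A(q;R_1,R_2)=\{R_1<|x-q|<R_2\}$, and $(x_1,x_2)^\perp=(-x_2,x_1)$. In the coordinates $x=(s,y)$, subscripts $s,y$ denote partial derivatives, so that $u=(u_1,u_2)=(-\phi_y,\phi_s)$. A number $t$ is \emph{regular} if $t\notin\phi(S)$. A closed streamline is clockwise exactly when $\nabla\phi$ points into the region that it encloses.

\section{Each component of $\{u\neq0\}$ carries a solution}

We first show that a flow can be cut along its stagnation set, however irregular this set is. Recall the identity
\begin{equation}\label{lamb}
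u\cdot\nabla u=\tfrac12\nabla|u|^2+\omega\,u^\perp .
\end{equation}
It shows that $u\cdot\nabla u$ is curl free if and only if $\dv(\omega u)=0$.

\begin{lemma}\label{cut}
Let $\Omega\subset\R^2$ be open. Let $u\in C(\overline\Omega)$ solve \eqref{euler} in $\Omega$, vanish on $\partial\Omega$, and belong to $H^1(\Omega\cap B(0,R))$ for every $R$. Then its extension by zero $\tilde u$ is a solution in $\R^2$, and $\nabla\tilde u=1_\Omega\nabla u$.
\end{lemma}

\begin{proof}
Let $\chi$ be smooth, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. The function $\chi_\e=\chi(|\tilde u|/\e)$ vanishes near $\R^2\setminus\Omega$, and
\[
|\tilde u|\,|\nabla\chi_\e|\le C\,|\nabla u|\,1_{\{0<|\tilde u|<2\e\}}\to0\quad\text{in }L^2_{\loc}(\R^2)\text{ as }\e\to0.
\]
Since $\nabla u=0$ a.e.\ on $\{u=0\}$, we get $\chi_\e\tilde u\to\tilde u$ and $\nabla(\chi_\e\tilde u)\to1_\Omega\nabla u$ in $L^2_{\loc}$. Thus $\tilde u\in H^1_{\loc}$ and $\dv\tilde u=0$. For $\xi\in C_c^\infty(\R^2)$ we test $\dv(\omega u)=0$ with $\xi\chi_\e$, which has compact support in $\Omega$. In the limit, $\int_\Omega\omega u\cdot\nabla\xi=0$. Hence the $L^2_{\loc}$ field $\tilde u\cdot\nabla\tilde u$ is curl free in $\R^2$, and so it is a gradient.
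\end{proof}

\begin{lemma}\label{basic}
Let $u$ be a solution of \eqref{euler} and $H=p+\frac12|u|^2$.
\begin{enumerate}
\item $p$ and $H$ are continuous, $\nabla H=\omega\nabla\phi$ a.e., and $H$ is constant on each closed streamline.
\item Almost every $t$ is regular, and $\phi$ is constant on each component of $S$.
\item If $U$ is open and bounded and $\overline U\cap S=\emptyset$, then $\max_{\overline U}p=\max_{\partial U}p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\Delta p=2\det\nabla u$. By Wente's lemma \cite{Wente,BC}, if $u\in H^1$ in a disk, then the solution of $\Delta w=\det\nabla u$ with zero boundary values is continuous. Since $p-2w$ is harmonic, $p$ is continuous. The formula for $\nabla H$ is \eqref{lamb}. Near a point where, say, $\phi_y\neq0$, we can use $(s,\phi)$ as $C^1$ coordinates. In them $H$ is a continuous $H^1$ function whose derivative in the first variable vanishes. So $H$ is locally a function of $\phi$.

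(2) The critical values of a function in $C^1\cap W^{2,1}_{\loc}(\R^2)$ form a null set \cite{BKK}. The image under $\phi$ of a component of $S$ is then a connected null set, that is, a point.

(3) Equations \eqref{euler} give $u_1\nabla u_2-u_2\nabla u_1=\nabla^\perp p$. Away from $S$ we can write locally $u=|u|(\cos\theta,\sin\theta)$ with $\theta\in H^1$, and then $\nabla\theta=|u|^{-2}\nabla^\perp p$. Therefore
\[
\dv\big(|u|^{-2}\nabla p\big)=0\quad\text{in }\R^2\setminus S .
\]
It suffices to test with $(p-k)_+1_U$, for $k>\max_{\partial U}p$.
\end{proof}

Two elementary facts about level sets will be used repeatedly.

\begin{enumerate}
\item[(L1)] If $t$ is regular, a bounded component of $\{\phi>t\}$ is bounded by finitely many closed streamlines. The outer one is clockwise and the inner ones, if any, are counterclockwise. For $\{\phi<t\}$ the orientations are reversed.
\item[(L2)] Let $E$ be a component of $\{\phi>t\}$, let $z_0\in E$, and let $t_n\downarrow t$ with $t_n<\phi(z_0)$. The components $E_n$ of $\{\phi>t_n\}$ that contain $z_0$ increase to $E$, because $E$ is path connected. In particular, each point of $\partial E$ is the limit of a sequence $z_n\in\partial E_n$.
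\end{enumerate}

\begin{proposition}\label{twoholes}
Let $u$ be a solution such that $\Omega=\{u\ne0\}$ is connected. If $u$ has closed streamlines of both orientations, then $\Omega$ has at least two holes.
\end{proposition}

\begin{proof}
On the closed region bounded by a clockwise streamline, $\phi$ attains its maximum at an interior point, which belongs to $S$. The component of $S$ through this point cannot cross the streamline, so it is a hole. By Lemma \ref{basic} (2), all its points are local maxima of $\phi$. Likewise, a counterclockwise streamline encloses a hole made of local minima. If the two holes were equal, $\phi$ would be constant near each of their points. The hole would then be open as well as compact, which is absurd.
\end{proof}

\section{The Bernoulli function on large streamlines}

In this section and the next one we work under the following assumption.

\begin{enumerate}
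\item[($*$)] $u\in L^2(\R^2)$ is a nonzero solution, $\Omega=\{u\neq0\}$ is connected and satisfies (B1) or (B2), and every closed streamline is clockwise.
\end{enumerate}

We set
\[
c=\inf_{\R^2}\phi\in[-\infty,+\infty),\qquad D=\{\phi>c\},\qquad Z=\{\phi=c\}.
\]
The set $Z$ may be empty, and it is contained in $S$.

\begin{lemma}\label{levels}
The following assertions hold.
\begin{enumerate}
\item If $t>c$, each component of $\{\phi>t\}$ is bounded. If $t$ is also regular, its boundary is a single closed streamline.
\item If $t\ge c$, then $H$ is constant on the boundary of each component of $\{\phi>t\}$.
\item $D$ is connected, and $p=H$ is constant on $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We choose good circles as in \cite[Section 2]{DER}. Since
\[
\big(\operatorname{osc}_{\partial B(0,R)}\phi\big)^2\le2\pi R\int_{\partial B(0,R)}|u|^2
\]
and $u\in L^2$, there are $R_n\to\infty$ along which this oscillation tends to $0$. Up to a subsequence, $\phi|_{\partial B(0,R_n)}$ tends uniformly to some $c'\in[c,+\infty]$. If $c'>c$, take a regular $t\in(c,c')$. Then $\{\phi<t\}$ is nonempty and misses these circles for large $n$, so its components are bounded. By (L1) there is a counterclockwise streamline, contrary to ($*$). Hence $c'=c$. For $t>c$ it is now $\{\phi>t\}$ that misses the circles, and (1) follows from (L1) and ($*$).

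(2) Apply (L2) with regular values $t_n$. By (1) and Lemma \ref{basic}, $H$ is constant on $\partial E_n$. By continuity,
\begin{equation}\label{limH}
H(z)=\lim_{n\to\infty}H|_{\partial E_n}\quad\text{for every }z\in\partial E .
\end{equation}

(3) We have $\Omega\subset D$. Each component of $D$ meets $\Omega$: otherwise $\phi$ would be equal on it to a constant larger than $c$, it would have no boundary, and $u$ would vanish identically. So $D$ is connected. By (2), $H$ is constant on $\partial D=\partial Z$, and $\nabla H=0$ in the interior of $Z$.
\end{proof}

Next we fix the additive constant in the pressure. The equations can be written as
\begin{equation}\label{mom}
(p+u_1^2)_s+(u_1u_2)_y=0,\qquad (u_1u_2)_s+(p+u_2^2)_y=0 .
\end{equation}

\begin{lemma}\label{normal}
After adding a constant to $p$, for every $\eta\in C_c^\infty(\R)$ we have
\[
P_\eta(s):=\int_\R(p+u_1^2)(s,y)\,\eta(y)\,dy\to0\quad\text{as }s\to\pm\infty .
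\]
In particular, $\int_{T}^{T+1}\!\int_\R p\,\eta\,dy\,ds\to0$ as $T\to+\infty$.
\end{lemma}

\begin{proof}
The function $P_\eta$ is continuous, and $P_\eta'=\int u_1u_2\,\eta'\,dy\in L^1(\R)$ by \eqref{mom}. So it has limits $\Lambda_\pm(\eta)$ at $\pm\infty$, which are linear in $\eta$ and satisfy
\begin{equation}\label{Lpm}
|\Lambda_+(\eta)-\Lambda_-(\eta)|\le\|\eta'\|_{L^\infty}\|u\|_{L^2}^2 .
\end{equation}
Test the second equation in \eqref{mom} with $\zeta(s-T)\eta(y)$, where $\zeta\in C_c^\infty(\R)$ and $\int\zeta=1$, and let $T\to\pm\infty$. All terms quadratic in $u$ tend to zero, and we find $\Lambda_\pm(\eta')=0$. Hence $\Lambda_\pm(\eta)=p_\pm\int\eta$ for two constants $p_\pm$. Using $\eta(\cdot/L)$ in \eqref{Lpm} and letting $L\to\infty$ gives $p_+=p_-$. We subtract this constant from $p$.
\end{proof}

From now on $p$ is normalized in this way. The next result is the only place where (B1) and (B2) are used.

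\begin{proposition}\label{far}
Given $L\geq1$ and $\e>0$, there is $T_0$ such that $H\ge-\e$ on every closed streamline of diameter at least $1$ that meets the half-strip $\Sigma=[T_0,+\infty)\times[-L,L]$. Moreover, $H\ge0$ on $Z$.
\end{proposition}

\begin{proof}
We divide the argument into three steps, and fix a point $z_0\in D$.

\medskip
{\bf Step 1.} The first assertion holds under (B1).

By Lemma \ref{basic} (2) and Lemma \ref{levels} (1), the unbounded components of $S$ lie in $Z$. So $S\cap D$ is the union of finitely many holes, on each of which $\phi$ is constant. Join $z_0$ to each of them by a path in $D$, and take $t_0>c$ smaller than the minimum of $\phi$ on these paths. Every $t\in(c,t_0]$ is regular. Each component of $\{\phi>t\}$ contains a local maximum of $\phi$, hence one of the holes, and hence $z_0$. Therefore $\{\phi>t\}$ is connected and bounded, and $\{\phi=t\}$ is a single closed streamline. Let $F(t)$ be the value of $H$ on it. We claim that
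\begin{equation}\label{liminf}
\liminf_{t\downarrow c}F(t)\ge0 .
\end{equation}
Otherwise there are $\kappa>0$ and $t_n\downarrow c$, with $t_1\le t_0$, such that $p\le H\le-\kappa$ on $\{\phi=t_n\}$ for all $n\geq1$. Lemma \ref{basic} (3), applied in $\{t_n<\phi<t_1\}$, shows that $p\le-\kappa$ in $\{c<\phi\le t_1\}$. By continuity the same bound holds on $\partial D$, and then on $Z$ by Lemma \ref{levels} (3). So $p\le-\kappa$ outside the bounded set $\{\phi>t_1\}$, which contradicts Lemma \ref{normal}.

By \eqref{liminf}, $H\ge-\e$ at all points of $D$ outside a bounded set. Closed streamlines lie in $D$, so the assertion follows.

\medskip
{\bf Step 2.} The first assertion holds under (B2).

Let $Q_\sigma=(\sigma-1,\sigma+1)\times(-L-1,L+1)$. Since $\omega=0$ a.e.\ on $S$, (B2) and the interior $H^2$ estimate for $\Delta\phi=\omega$ show that $\|\nabla u\|_{L^2(Q_\sigma)}$ is bounded uniformly in $\sigma$. Thus
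\[
\|\nabla p\|_{L^1(Q_\sigma)}\le\|u\|_{L^2(Q_\sigma)}\|\nabla u\|_{L^2(Q_\sigma)}\to0\quad\text{as }\sigma\to+\infty .
\]
The Poincar\'e inequality and Lemma \ref{normal} then give $\|p\|_{W^{1,1}(Q_\sigma)}\to0$. Let $z=(\sigma,y)$ with $|y|\le L$. By Fubini's theorem there is $r\in(\frac14,\frac12)$ such that
\[
\max_{\partial B(z,r)}|p|\le\frac1{2\pi r}\int_{\partial B(z,r)}|p|+\int_{\partial B(z,r)}|\nabla p|\le C\|p\|_{W^{1,1}(Q_\sigma)} .
\]
A closed streamline through $z$ of diameter at least $1$ meets this circle. At a common point, $H\ge p\ge-\e$ if $\sigma$ is large.

\medskip
{\bf Step 3.} $H\ge0$ on $Z$.

Suppose that $Z\neq\emptyset$ and let $\beta$ be the value of $p=H$ on $Z$. Take $L=1$ and $\e>0$, and enlarge $T_0$ so that $\operatorname{dist}(z_0,\Sigma)\ge1$. If $\Sigma\subset Z$, Lemma \ref{normal} gives $\beta=0$. If not, $\Sigma$ meets $D$. Apply (L2) to $E=D$, with regular values $t_n$. For large $n$ the bounded set $E_n$ contains $z_0$ and meets $\Sigma$. So $\partial E_n$ is a closed streamline of diameter at least $1$ that meets $\Sigma$, and \eqref{limH} yields $\beta\ge-\e$. Since $\e$ is arbitrary, $\beta\ge0$.
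\end{proof}

\section{A momentum inequality for the running minimum}

We continue to assume ($*$). Let $x=(s,y)$ satisfy $\phi_s(x)\ne0$. Then $\phi(x)>c$, and $s$ is an endpoint of exactly one component of $\{\sigma:\phi(\sigma,y)>\phi(x)\}$. This interval is bounded by Lemma \ref{levels} (1). We denote its other endpoint by $s^*$, and put $x^*=(s^*,y)$. Define
\[
G=\{x:\ \phi_s(x)\neq0,\ \phi_s(x^*)\neq0\},\qquad G^\pm=G\cap\{\pm\phi_s>0\}.
\]
By the implicit function theorem, $G$ is open and $x\mapsto x^*$ is a $C^1$ involution of $G$ that exchanges $G^+$ and $G^-$. Differentiating $\phi(x^*)=\phi(x)$ gives
\begin{equation}\label{jac}
\phi_s(x^*)\,\frac{\partial s^*}{\partial s}=\phi_s(x)\quad\text{in }G .
\end{equation}
The set $\{\phi_s\ne0\}\setminus G$ has measure zero. Indeed, on each horizontal line it consists of noncritical points of the $C^1$ function $\phi(\cdot,y)$ at which this function takes a critical value. Such points form a null set by Sard's theorem in one variable.

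\subsection{The running minimum}
Fix $a\in\R$ and define
\[
m(s,y)=\phi(s,y)\ \text{ if }s\le a,\qquad m(s,y)=\min_{a\le\sigma\le s}\phi(\sigma,y)\ \text{ if }s\ge a .
\]
The function $m$ is locally Lipschitz and $m\le\phi$. Let $K=\{m=\phi\}$. For $(s,y)\notin K$, let $\sigma(s,y)$ be the largest $\sigma\in[a,s)$ with $(\sigma,y)\in K$. Then $m(\cdot,y)$ is constant on $[\sigma,s]$, and $\sigma$ minimizes $\phi(\cdot,y)$ on $[a,s]$. In particular,
\begin{equation}\label{tangent}
\phi_s(\sigma,y)=0\ \text{ if }\sigma>a,\qquad \phi_s(\sigma,y)\ge0\ \text{ if }\sigma=a .
\end{equation}
At each point where $m$ is differentiable,
\begin{equation}\label{gradm}
\nabla m=\nabla\phi\ \text{ on }K,\qquad\nabla m(s,y)=\big(0,\phi_y(\sigma(s,y),y)\big)\ \text{ off }K .
\end{equation}
The first formula holds because $\phi-m$ is minimal on $K$. The second holds because, with $\sigma=\sigma(s,y)$ fixed, $m(s',y')\le\phi(\sigma,y')$ for $(s',y')$ near $(s,y)$, with equality at $(s,y)$. Note that $|m_s|\le|\phi_s|$ a.e.

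For almost every $y$, the function $H(\cdot,y)$ is locally absolutely continuous, with derivative $\omega\phi_s$, and $\omega(\cdot,y)\in L^2_{\loc}$. For these $y$ we define
\[
\widehat H(s,y)=H(a,y)+\int_a^s(\omega\,m_s)(\sigma,y)\,d\sigma,\qquad s\in\R .
\]

\begin{lemma}\label{Hhat}
On these lines $\widehat H=H$ on $K$. If $L,\e,T_0$ are as in Proposition \ref{far}, then $\widehat H(s,y)\ge-\e$ for $|y|\le L$ and $s\ge\max\{T_0,a+1\}$.
\end{lemma}

\begin{proof}
The first claim is clear for $s\le a$. Let $(s,y)\in K$ with $s>a$, and let $(a_j,b_j)$ be the components of $\{\sigma\in(a,s):(\sigma,y)\notin K\}$. On these intervals $m_s=0$, while $m_s=\phi_s$ a.e.\ in the rest of $(a,s)$. Hence
\[
H(s,y)-\widehat H(s,y)=\sum_j\int_{a_j}^{b_j}\omega\phi_s\,d\sigma=\sum_j\big(H(b_j,y)-H(a_j,y)\big).
\]
The function $\phi(\cdot,y)$ takes the same value $t_j$ at $a_j$ and $b_j$, and it is larger in between. So $(a_j,y)$ and $(b_j,y)$ lie on the boundary of the same component of $\{\phi>t_j\}$. By Lemma \ref{levels} (2), each term of the sum vanishes.

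Now let $|y|\le L$ and $s\ge\max\{T_0,a+1\}$. If $m(s,y)=c$, take $\sigma\in[a,s]$ with $(\sigma,y)\in Z$. This point is in $K$ and $m(\cdot,y)$ is constant on $[\sigma,s]$, so $\widehat H(s,y)=H(\sigma,y)\ge0$.

If $m(s,y)>c$, take a regular $t\in(c,m(s,y))$. The segment $[a,s]\times\{y\}$ lies in a bounded component $E$ of $\{\phi>t\}$, and $\partial E$ is a closed streamline of diameter at least $1$. Let $b_t$ be the first number larger than $s$ with $\phi(b_t,y)=t$. Then $(b_t,y)\in K\cap\partial E\cap\Sigma$, so $\widehat H(b_t,y)=H(b_t,y)\ge-\e$. As $t\uparrow m(s,y)$, the numbers $b_t$ decrease to some $b\ge s$ with $m(b,y)=m(s,y)$. Therefore $\widehat H(s,y)=\widehat H(b,y)\ge-\e$.
\end{proof}

\subsection{The inequality on a vertical line}
For $x\in G$ we set
\[
W(x)=\phi_s(x^*)^2+\big(\phi_y(x^*)-\phi_y(x)\big)^2 .
\]

\begin{proposition}\label{line}
For every $a\in\R$,
\[
\int_{\{y\,:\,(a,y)\in G^+\}}W(a,y)\,dy\le\int_\R\big(\phi_s(a,y)\big)_+^2\,dy .
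\]
\end{proposition}

\begin{proof}
Let $\eta\in C_c^\infty(-L,L)$ with $0\le\eta\le1$ and $L\geq 1$. For $T>|a|+1$, let $\zeta$ be equal to $1$ on $[-T,T]$, equal to $0$ outside $(-T-1,T+1)$, and affine on the two remaining intervals. Put $\xi(s,y)=\zeta(s)\eta(y)$. For $h\in(0,1)$, let $m^h(s,y)=m(s-h,y)$ and
\[
J_h=|\nabla\phi-\nabla m^h|^2-|\nabla\phi-\nabla m|^2 .
\]
We estimate $\frac1h\int\xi J_h$ from above and from below.

\medskip
{\bf Step 1.} The limit as $h\to0$ exists, and
\begin{equation}\label{upper}
\limsup_{T\to\infty}\ \lim_{h\to0}\frac1{2h}\int_{\R^2}\xi J_h\le\|\eta'\|_{L^\infty}\|u\|_{L^2}^2 .
\end{equation}

We test $\Delta\phi=\omega$ with the Lipschitz function $\xi\,(m-m^h)/h$, and use
\[
2\nabla\phi\cdot(\nabla m-\nabla m^h)=|\nabla m|^2-|\nabla m^h|^2+J_h .
\]
After a translation in the term containing $|\nabla m^h|^2$, this gives
\[
\frac1{2h}\int\xi J_h=-\int\frac{m-m^h}{h}\big(\omega\xi+\nabla\phi\cdot\nabla\xi\big)+\frac12\int\frac{\xi(s+h,y)-\xi(s,y)}{h}|\nabla m|^2 .
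\]
The difference quotients are locally bounded and converge a.e. Since $\omega m_s=\widehat H_s$, dominated convergence and an integration by parts in $s$ yield
\begin{equation}\label{flux}
\lim_{h\to0}\frac1{2h}\int\xi J_h=\int\zeta'\eta\,\Big(\widehat H+\frac12|\nabla m|^2-m_s\phi_s\Big)-\int\zeta\eta'\,m_s\phi_y .
\end{equation}
The last term is at most $\|\eta'\|_{L^\infty}\|u\|_{L^2}^2$ in absolute value.

For $-T-1<s<-T$ we have $\zeta'=1$, $m=\phi$ and $\widehat H=H$, so the expression in parentheses equals $p+\phi_y^2=p+u_1^2$. This region contributes $\int_{-T-1}^{-T}P_\eta\,ds$, which tends to $0$ by Lemma \ref{normal}.

For $T<s<T+1$ we have $\zeta'=-1$. Given $\e>0$, Lemma \ref{Hhat} shows that for large $T$ the expression in parentheses is at least $-\e-\phi_s^2$ on the support of $\eta$. This region contributes at most $2L\e+\int_{\{s>T\}}|u|^2$. Letting $T\to\infty$ and then $\e\to0$, we obtain \eqref{upper}.

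\medskip
{\bf Step 2.} The negative part $J_h^-=\max\{-J_h,0\}$ satisfies
\begin{equation}\label{neg}
\limsup_{h\to0}\frac1h\int\xi J_h^-\le\int_\R\eta(y)\big(\phi_s(a,y)\big)_+^2\,dy .
\end{equation}

We may restrict to points $(s,y)$ such that $m$ is differentiable at $(s,y)$ and at $(s-h,y)$. On $K$ we have $J_h\ge0$ by \eqref{gradm}. Let $(s,y)\notin K$ and $\sigma=\sigma(s,y)$. There are three cases.

If $\sigma<s-h$, then $(s-h,y)\notin K$ and $\sigma(s-h,y)=\sigma$. By \eqref{gradm}, $\nabla m^h=\nabla m$ at $(s,y)$, so $J_h=0$.

If $\sigma\ge s-h$ and $\sigma>a$, then $\nabla m(s,y)=\nabla\phi(\sigma,y)$ by \eqref{tangent} and \eqref{gradm}. Hence, for a.e.\ $y$,
\[
J_h^-(s,y)\le|\nabla\phi(s,y)-\nabla\phi(\sigma,y)|^2\le h\int_{s-h}^s|\nabla\phi_s(\tau,y)|^2\,d\tau .
\]
As $\phi\in H^2_{\loc}$, these points contribute $O(h^2)$ to $\int\xi J_h^-$.

If $\sigma=a\ge s-h$, then $a<s\le a+h$ and $\phi_s(a,y)\ge0$. By continuity of $\nabla\phi$,
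\[
J_h^-(s,y)\le\big|\nabla\phi(s,y)-(0,\phi_y(a,y))\big|^2=\big(\phi_s(a,y)\big)_+^2+o(1)
\]
as $h\to0$, uniformly for $|y|\le L$. The three cases together give \eqref{neg}.

\medskip
{\bf Step 3.} Let $Y=\{y:(a,y)\in G^+\}$, and write $(a,y)^*=(b(y),y)$ for $y\in Y$. The positive part of $J_h$ satisfies
\begin{equation}\label{pos}
\liminf_{h\to0}\frac1h\int\xi J_h^+\ge\int_Y\zeta(b(y))\,\eta(y)\,W(a,y)\,dy .
\end{equation}

Fix $y\in Y$ such that $m$ is differentiable at almost every point of the line $\R\times\{y\}$, and let $b=b(y)$. We know that $\phi(\cdot,y)>\phi(a,y)$ on $(a,b)$ and $\phi_s(b,y)<0$. So, if $h$ is small and $s\in(b,b+h)$, then $(s,y)\in K$, $(s-h,y)\notin K$ and $\sigma(s-h,y)=a$. By \eqref{gradm},
\[
J_h(s,y)=\big|\nabla\phi(s,y)-(0,\phi_y(a,y))\big|^2\quad\text{for a.e.\ }s\in(b,b+h).
\]
Thus $\liminf_{h\to0}\frac1h\int_\R\xi J_h^+\,ds\ge\zeta(b)\eta(y)W(a,y)$, and \eqref{pos} follows from Fatou's lemma.

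\medskip
{\bf Step 4.} Conclusion.

We combine \eqref{upper}, \eqref{neg} and \eqref{pos}. Since $\zeta\uparrow1$ as $T\to\infty$,
\[
\int_Y\eta(y)W(a,y)\,dy\le\int_\R\big(\phi_s(a,y)\big)_+^2\,dy+2\|\eta'\|_{L^\infty}\|u\|_{L^2}^2 .
\]
It remains to let $\eta\uparrow1$ with $\|\eta'\|_{L^\infty}\to0$.
\end{proof}

\subsection{Reflection of the gradient}
Assumption ($*$) is preserved when $\phi$ and $p$ are composed with an isometry of the plane, including a reflection, because it only requires $\nabla\phi$ to point inwards on closed streamlines. So Proposition \ref{line} is available in every direction; the constant in $p$ is chosen anew each time.

\begin{proposition}\label{reflect}
Assume $(*)$. Let $x\in\Omega$, let $e$ be a unit vector with $\nabla\phi(x)\cdot e>0$, and let $\rho$ be the smallest positive number with $\phi(x+\rho e)=\phi(x)$. Then
\begin{equation}\label{mirror}
\nabla\phi(x+\rho e)=\nabla\phi(x)-2\big(\nabla\phi(x)\cdot e\big)e .
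\end{equation}
\end{proposition}

\begin{proof}
We may assume that $e=(1,0)$, so that $x+\rho e=x^*$. Integrating Proposition \ref{line} in $a$, we get $\int_{G^+}W\le\int_{G^+}\phi_s^2$. The same result for $\phi(-s,y)$ gives $\int_{G^-}W\le\int_{G^-}\phi_s^2$. Hence
\begin{equation}\label{total}
\int_GW(x)\,dx\le\int_G\phi_s(x)^2\,dx<+\infty .
\end{equation}
The numbers $\phi_s(x)$ and $\phi_s(x^*)$ have opposite signs. By \eqref{jac} and the change of variables $x\mapsto x^*$,
\[
-\int_G\phi_s(x)\phi_s(x^*)\,dx=\int_G\phi_s(x^*)^2\Big|\frac{\partial s^*}{\partial s}\Big|\,dx=\int_G\phi_s(x)^2\,dx .
\]
Expanding the first square below and using \eqref{total}, we find
\[
\int_G\Big[\big(\phi_s(x^*)+\phi_s(x)\big)^2+\big(\phi_y(x^*)-\phi_y(x)\big)^2\Big]dx=\int_GW-\int_G\phi_s^2\le0 .
\]
The integrand is continuous, so \eqref{mirror} holds at every $x\in G^+$.

Finally, let $x=(a,y)$ be any point with $\phi_s(x)>0$, and let $x^*=(b,y)$. Choose regular values $t_n\downarrow\phi(x)$ of the function $\phi(\cdot,y)$, and $a_n\downarrow a$ with $\phi(a_n,y)=t_n$. For large $n$, $(a_n,y)\in G^+$. Since $\phi(\cdot,y)$ is increasing near $a$ and larger than $\phi(x)$ on $(a,b)$, we have $(a_n,y)^*\to(b,y)$. So \eqref{mirror} passes to the limit.
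\end{proof}

\section{Proof of Theorems \ref{A} and \ref{B}}

The passage from \eqref{mirror} to radial symmetry is a version of \cite[Theorem 6.1]{Brock}. We include a direct proof, since our $\phi$ may be unbounded.

\begin{proposition}\label{circles}
Under assumption $(*)$, assertion {\rm(iii)} of Theorem \ref{B} holds.
\end{proposition}

\begin{proof}
{\bf Step 1.} Each $x\in\Omega$ lies on a circle $C_x$ on which $\phi$ and $|\nabla\phi|$ are constant.

Choose coordinates with $x=0$ and $\nabla\phi(0)=(0,\alpha)$, $\alpha>0$. For $\theta\in(0,\pi)$, let $e=(\cos\theta,\sin\theta)$ and let $\rho(\theta)$ be as in Proposition \ref{reflect}. By \eqref{mirror},
\[
\nabla\phi(\rho e)\cdot e=-\alpha\sin\theta,\qquad\nabla\phi(\rho e)\cdot e^\perp=\alpha\cos\theta .
\]
The ray is transversal to the level set at both ends, so $\rho$ is $C^1$ by the implicit function theorem. Differentiating $\phi(\rho e)=\phi(0)$, we obtain $\rho'\sin\theta=\rho\cos\theta$. Hence $\rho=2r\sin\theta$ for some $r>0$. Together with the origin, the points $\rho e$ fill a circle of radius $r$, on which $\phi=\phi(0)$ and $|\nabla\phi|=\alpha$. This circle is a closed streamline, and so it is the component of the level set that contains $x$.

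\medskip
{\bf Step 2.} The center of $C_x$ is a locally constant function of $x$.

In a thin annulus around $C_x$, the function $\phi$ is strictly monotone along the radii. So, for $t$ close to $\phi(x)$, the part of $\{\phi=t\}$ in that annulus is a single closed curve. By Step 1, $|\nabla\phi|=g(\phi)$ near $C_x$, for a positive continuous function $g$. The function $w=\int_{\phi(x)}^{\phi}dt/g(t)$ is $C^1$, vanishes on $C_x$ and satisfies $|\nabla w|=1$. Therefore $|w|=\operatorname{dist}(\cdot,C_x)$ near $C_x$: the Lipschitz bound gives one inequality, and following a gradient line of $w$ until it reaches $C_x$ gives the other. Thus the nearby streamlines are concentric with $C_x$.

\medskip
Since $\Omega$ is connected, all the circles have the same center $q$. A connected open union of circles centered at $q$ is an annulus $A(q;R_1,R_2)$, and $\phi$ is radial in it.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
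By Lemma \ref{cut} we can replace $u$ with $u1_\Omega$. So we assume that $\Omega=\{u\ne0\}$ and $u\in L^2(\R^2)$. It is obvious that (iii) implies (ii), and (ii) implies (i) by Proposition \ref{twoholes}. If (i) holds, then $u$ or $-u$ satisfies ($*$), and Proposition \ref{circles} gives (iii). \qed

\subsection{Proof of Theorem \ref{A}}
Let $\Omega$ be a component of $\{u\neq0\}$. The boundary of a hole of $\Omega$ lies in $\partial\Omega\subset S$. The component of $S$ through one of these boundary points is contained in the hole, and so it is bounded. Hence $\Omega$ has at most one hole. In particular (B1) holds, and by Theorem \ref{B}, $\Omega$ is an annulus in which $u$ is circular. Its inner boundary, a circle or a point, lies in a bounded component of $S$.

Suppose that there were two such annuli, and take a circular streamline in each of them. These two circles are nested or have disjoint interiors. In both cases one of them separates the inner boundaries of the two annuli. Then $S$ would have two bounded components, a contradiction. \qed

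\section{Noncircular flows have at least three holes. Proof of Theorem \ref{C}}

We normalize $\phi$ to vanish outside a large disk, and we say that two closed streamlines are \emph{nested} if one encloses the other. The use of unique continuation in Step 2 follows an idea from \cite[Appendix]{EFR}, and the degree count in Step 3 is the one in \cite[Section 2]{Ruiz}.

\medskip
{\bf Step 1.} If nested closed streamlines always have the same orientation, then those in $\{\phi>0\}$ are clockwise and those in $\{\phi<0\}$ are counterclockwise.

A closed streamline at level $t>0$ lies in a bounded component of $\{\phi>t'\}$, for a regular $t'\in(0,t)$. By (L1) it is enclosed by a clockwise streamline. Negative levels are analogous.

\medskip
{\bf Step 2.} Under the assumption of Step 1, $u$ is circular.

If $\phi$ does not change sign, then $\phi\ne0$ in $\Omega$. So all closed streamlines have the same orientation, and Theorem \ref{B} applies. Suppose now that $\phi$ changes sign; we shall reach a contradiction.

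Each component of $\{\phi\neq0\}$ contains a local extremum of $\phi$, and hence a hole. So there are finitely many components $D_1,\dots,D_N$, with $N\ge2$. Consider one in which $\phi>0$; the others are treated in the same way. As in Step 1 of Proposition \ref{far}, small values $t>0$ are regular and $D_j\cap\{\phi>t\}$ is connected. By (L1) and Step 1, $D_j\cap\{\phi=t\}$ is a single closed streamline. Since $u\cdot\nabla\omega=0$ in $\Omega$, the vorticity takes a constant value $f_j(t)$ on it. By (L2) and the continuity of $\omega$, the vorticity is equal to a constant $\omega_j$ on $\partial D_j$.

Consider the function equal to $\omega$ on $\{\phi=0\}$ and to $\omega_j$ on each $D_j$. It is continuous on $\R^2$. It takes only the values $0,\omega_1,\dots,\omega_N$, because $\omega=0$ in the interior of $\{\phi=0\}$. So it vanishes identically, and $\omega=0$ on $\{\phi=0\}$.

The connected set $\Omega$ meets every $D_j$, and $N\ge2$. Hence there is a point $z\in\Omega\cap\partial D_j$. We have $\nabla\phi(z)\ne0$ and $\omega(z)=0$, and $\omega$ is $C^1$ near $z$. Restricting $\phi$ and $\omega$ to a short segment that enters $D_j$ from $z$ in the normal direction, we get $|f_j(t)|\le C|t|$ for small $|t|$. As $\omega$ is bounded and there are finitely many $D_j$, it follows that
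\[
|\Delta\phi|\le C|\phi|\quad\text{in }\R^2 .
\]
By unique continuation \cite{Aronszajn}, a $C^2$ function that satisfies this inequality and vanishes on an open set is identically zero. This is the desired contradiction.

\medskip
{\bf Step 3.} If $\gamma_1$ encloses $\gamma_2$ and their orientations are opposite, then $\Omega$ has at least three holes.

Replacing $u$ with $-u$ if needed, we assume that $\gamma_1$ is clockwise. Let $U$ be the open region between the two curves. Then $\nabla\phi$ points into $U$ on all of $\partial U$, so $M=\max_{\overline U}\phi$ is attained only at stagnation points in $U$. Since $\Omega$ is connected, there is a path $\ell\subset\Omega\cap\overline U$ from $\gamma_1$ to $\gamma_2$. Choose a regular $t$ with $\max_{\ell\cup\partial U}\phi<t<M$. Then $U\cap\{\phi=t\}$ contains a closed streamline $\gamma_3$. It does not meet $\ell$, so it does not enclose $\gamma_2$.

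The winding number of $u$ along a closed streamline is $1$. Hence the Brouwer degree of $u$ is $1$ inside $\gamma_2$, $1$ inside $\gamma_3$, and $-1$ in the region bounded by the three curves. Each of these regions contains a stagnation point. These points belong to three different holes, because the curves lie in $\Omega$. \qed

\section{Final comments and remarks}

The hypotheses of Theorem \ref{A} cannot simply be dropped. The stream function $x_1^2+2x_2^2$ gives a solution of infinite energy, with one stagnation point and elliptic streamlines. Two radial vortices with disjoint supports give a finite energy solution that is not circular and whose stagnation set has two bounded components. As for Theorem \ref{B}, the compactly supported flows of \cite{EFR,EF} show that (i) is a genuine restriction. By that theorem, each of them has closed streamlines of both orientations in a single component of $\{u\neq0\}$.

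Thanks to Lemma \ref{cut}, our results apply to the no-slip problem. Let $\Omega$ be any planar domain, bounded or not, and let $u\in C(\overline\Omega)\cap H^1(\Omega)$ solve \eqref{euler} in $\Omega$, with $u=0$ on $\partial\Omega$ and $u\ne0$ in $\Omega$. If $\Omega$ has at most one hole, or if all closed streamlines have the same orientation, then $\Omega$ is an annulus, possibly with $R_1=0$ or $R_2=+\infty$, and $u$ is circular. In contrast with the no-slip theorems of \cite{Ruiz,WZ}, no regularity of $\partial\Omega$ is required.

Two questions are left open. We do not know whether (i) implies (iii) for a finite energy flow that satisfies neither (B1) nor (B2); the only missing ingredient is Proposition \ref{far}. Nor do we know whether the bound of three holes in Theorem \ref{C} is attained.

\end{document}
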